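\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Persistent Currents in Toroidal Supersolids beyond the Two-Fluid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the lowest energy of a ring-shaped supersolid depends on its angular momentum $L$ when the density is free to respond to the flow. We first treat the three-dimensional extended Gross-Pitaevskii energy of a dipolar gas that fills a torus of large radius $R$, with no restriction on vortices. We prove that the energy is a rigid-rotor term plus a concave function of the squared distance of $L/N\hbar$ from the nearest integer, with an error $O(1/R)$ on the scale of the rotational energy. On a one-dimensional ring this form is exact for general interactions and gives a necessary and sufficient condition for a persistent-current minimum of any winding number. There the barrier, the angular momentum and the hysteresis window of the two-fluid model are strict upper bounds, and the condition $f_s>1/2$ on the superfluid fraction is necessary but not sufficient. In a solvable limit with $M$ droplets it becomes $f_s(1-4/M^2)>1/2$, which one or two droplets can never meet.
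\end{abstract}

\maketitle

A supersolid is a superfluid whose density spontaneously forms a crystal~\cite{Gross,Boninsegni}. Leggett showed that such a state follows the rotation of its container only in part, and he related the missing fraction $f_s$ of the moment of inertia to the density profile~\cite{Leggett}. Dipolar Bose-Einstein condensates have made this an experimental subject. Coherent droplet arrays have been produced~\cite{Arrays}, their superfluid fraction has been measured~\cite{Biagioni}, and vortices have been observed in them~\cite{Casotti}.
A ring is the natural geometry in which to ask whether a supersolid can hold a current. Following Bloch~\cite{Bloch}, one looks for local minima of the yrast line, the lowest energy as a function of angular momentum. Such minima also underlie hysteresis in superfluid rings~\cite{Mueller,Eckel}.
Nilsson Tengstrand \textit{et al.}~\cite{Tengstrand} found a minimum of this kind numerically in a toroidal dipolar supersolid. They explained it by a two-fluid model, in which it lies at $L/N\hbar=f_s$ and exists precisely when $f_s>1/2$, and they obtained hysteresis thresholds from the same model. Weak links, sound modes and double rings have been studied since~\cite{Rings}. Preti \textit{et al.}~\cite{Preti} derived the two-fluid energies for all winding numbers, and the barrier height, from a single order parameter on a one-dimensional ring with a given density profile.
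The profile, however, responds to the flow. Rotation alone can create or remove the modulation~\cite{Schubert}, and calculations in a tube show that the contrast and the superfluid fraction depend on the current~\cite{Rohrs}. Rigorous work has dealt with the inertia at slow rotation~\cite{Aftalion} and with non-rotating ground states~\cite{Lewin} but, to our knowledge, not with the yrast line of a supersolid.

Here, we obtain the yrast line without assuming a rigid or periodic density. Our first result concerns the three-dimensional model of Ref.~\cite{Tengstrand}. In a large torus it reduces the yrast line to one concave function, and it shows that the two-fluid barrier is asymptotically an upper bound for every winding number. The main step is to prove that vortices in the dilute outskirts of the gas do not matter. We then turn to a one-dimensional ring of arbitrary size, where the reduction is exact. It yields the exact condition for a persistent current, and shows that relaxation of the density always works against the current. Finally, we solve a limit in which the effect of a finite number of droplets is explicit, and we determine the hysteresis loop.

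We set $\hbar=2m=1$ and write $n=|\psi|^2$, with $\int n=N$. The extended Gross-Pitaevskii energy is
\begin{equation}\label{energy}
\mathcal E[\psi]=\int\Big(|\nabla\psi|^2+Vn+\frac g2n^2+\frac12n\Phi_{\rm dd}+\frac{2\gamma}5n^{5/2}\Big).
\end{equation}
Here $g\ge0$, the coefficient $\gamma>0$ describes quantum fluctuations~\cite{Lima}, and $\Phi_{\rm dd}=V_{\rm dd}*n$ with $V_{\rm dd}\propto(1-3z^2/r^2)/r^3$. In cylindrical coordinates $(\rho,\theta,z)$ the trap is $V=\omega^2[(\rho-R)^2+\lambda^2z^2]/4$, and $d$ denotes the distance from its central circle. We let $R$ grow at fixed couplings, trap frequencies and line density $N/2\pi R$. The letters $C$ and $c$ stand for positive constants independent of $R$ and of the angular momentum in the range considered.

Let $u_0\ge0$ be a ground state and $E_0(N)$ its energy. We measure energies per particle in units of $\hbar^2/2mR^2$,
\begin{equation}
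W[\psi]=\frac{R^2}{N}\big(\mathcal E[\psi]-E_0(N)\big).
\end{equation}
The yrast line $\varepsilon(\ell)$ is the infimum of $W$ at $L=N\ell$. As in Ref.~\cite{Tengstrand}, a persistent current means a well in this line. For an integer $q\ge1$ its depth is
\begin{equation}
\Delta_q=\sup_{q-\frac12\le\ell_1\le\ell_2\le q+\frac12}\big[\varepsilon(\ell_1)-\varepsilon(\ell_2)\big].
\end{equation}
To any density we assign the moment of inertia of irrotational flow and the corresponding superfluid fraction,
\begin{equation}\label{inertia}
I[n]=\sup_\chi\frac{(\int n\,\partial_\theta\chi)^2}{\int n|\nabla\chi|^2},\qquad
f[n]=1-\frac{I[n]}{\int\rho^2n}.
\end{equation}
The supremum runs over bounded single-valued phases, locally $H^1$ where $n>0$, with finite nonzero denominator. We put $s=f/(1-f)\in[0,\infty]$, $f_s=f[u_0^2]$ and $s_0=s[u_0^2]$.

Let $\mathcal A$ consist of $u_0$ and of all nonnegative Lipschitz functions of norm $N$ supported in $\mathcal D=\{d\le R/2\}$. With $0\cdot\infty=0$, define
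\begin{align}
G(y)&=\inf_{u\in\mathcal A}\big\{W[u]+y\,s[u^2]\big\},\label{G}\\
F(\ell)&=\ell^2+G\big({\rm dist}(\ell,\mathbb Z)^2\big).\label{F}
\end{align}
As an infimum of affine functions, $G$ is concave. It is nondecreasing and obeys $0\le G(y)\le s_0y$, so $0\le G'\le s_0$.

We need two conditions, with fixed $\eta>0$ and $t>0$:
\begin{align}
f_s&\le1-\eta,\label{H1}\\
E_0(N+t)-E_0(N)&\ge E_{\rm tube}(t)+\eta.\label{H2}
\end{align}
Here $E_{\rm tube}(t)$ is the lowest energy of $t$ atoms alone in the infinite straight tube with the same cross section. The first condition selects modulated states. The second prevents the gas from leaving part of the ring empty. It holds with $t=1$ whenever the chemical potential $E_0(N+1)-E_0(N)$ exceeds the transverse zero-point energy by $\eta$, since that energy bounds $E_{\rm tube}(1)$ from above.

\textbf{Theorem 1.} \textit{Fix $\ell_{\max}$. For all sufficiently large $R$ at which Eqs.~(\ref{H1}) and (\ref{H2}) hold,}
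\begin{equation}\label{main}
|\varepsilon(\ell)-F(\ell)|\le C/R\qquad\text{for }|\ell|\le\ell_{\max}.
\end{equation}

Let us draw the consequences before giving the proof. For all but countably many $x\in(0,1/2)$,
\begin{equation}\label{slope}
F'(q\pm x)=2[q\pm v(x)],\qquad v(x)=x[1+G'(x^2)],
\end{equation}
and $v(x)\le x/(1-f_s)$. The total descent of $F$ between $q-1/2$ and $q+1/2$ is $\int_0^{1/2}2(v-q)_+\,dx$, where $(\cdot)_+$ is the positive part. Therefore
\begin{equation}\label{barrier}
\Delta_q\le\frac{\big[\frac12-q(1-f_s)\big]_+^2}{1-f_s}+\frac CR .
\end{equation}
The first term is the two-fluid barrier, given for $q=1$ in Ref.~\cite{Preti}. A well can thus keep a finite depth as $R\to\infty$ only if $f_s>1-1/2q$, whatever the droplet pattern.

Suppose in addition that the crystal is unique in the following sense: $f[u^2]-f_s\to0$ along every sequence $u\in\mathcal A$ with $R\to\infty$ and bounded $W[u]$. Near-minimizers in Eq.~(\ref{G}) have bounded $W$, so $G(y)=s_0y+o(1)$ on $[0,1/4]$. Then Eq.~(\ref{barrier}) is an equality up to $o(1)$, and the yrast line approaches the two-fluid parabolas $q^2f_s+(\ell-qf_s)^2/(1-f_s)$, with $q$ the integer nearest to $\ell$.

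The proof of Theorem 1 has five steps and uses the following standard facts~\cite{Analysis}. Convolution with $V_{\rm dd}$ is bounded on $L^p$ for $1<p<\infty$. If $u\ge0$ and $-\nabla^2u\le Pu$, with $P$ bounded in $L^p$ for some $p>3/2$ on the double $2Q$ of a unit cube $Q$, then $\sup_Qu\le C\|u\|_{L^2(2Q)}$. A nonnegative solution of a Schr\"odinger equation with locally bounded potential is either positive or identically zero. We also use Kato's inequality and interior $W^{2,p}$ estimates.

\textit{Step 1: uniform bounds.} Let $\mathcal E[\psi]\le CN$ and
\begin{equation}\label{EL}
(-\nabla^2+V+\Phi-\Omega L_z)\psi=\mu\psi,\qquad|\Omega|\le b/R^2,
\end{equation}
with $\Phi=gn+\Phi_{\rm dd}+\gamma n^{3/2}$ and $b$ fixed. The ground state is an example, since an azimuthally uniform Gaussian has energy $O(N)$. We claim that
\begin{equation}\label{bounds}
|\mu|+|\Phi|\le C,\qquad|\psi|+|\nabla\psi|\le Ce^{-d}.
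\end{equation}

The dipolar energy is at most $C\int n^2\le(\gamma/5)\int n^{5/2}+CN$ in modulus. Each term of $\mathcal E$ is therefore $O(N)$. Also $|L|\le\|\rho\psi\|\|\nabla\psi\|\le CRN$, and hence $|\mu|\le C$.

Write $-\nabla^2-\Omega L_z=(-i\nabla-\mathbf A)^2-\mathbf A^2$ with $\mathbf A=\Omega\rho\,\mathbf e_\theta/2$. For large $R$ we have $\mathbf A^2\le V/2+1$. Kato's inequality then gives $-\nabla^2u+(V/2+\Phi-C)u\le0$ for $u=|\psi|$. Multiplying by $uw^2$, with a real weight $w$, we get
\begin{equation}\label{kato}
\int|\nabla(uw)|^2+\int\Big(\frac V2+\Phi-C\Big)nw^2\le\int n|\nabla w|^2 .
\end{equation}

Let $Y=1+\sup_Q\int_Q(Vn+n^{5/2})$, the supremum being over unit cubes. The mass in a cube at distance $d_Q$ from the circle is at most $Y^{2/5}$, and also at most $CY(1+d_Q)^{-2}$. It is therefore at most $CY^{11/20}(1+d_Q)^{-1/2}$. Within distance $r$ of any point, at most $Crj^2$ lattice cubes have $d_Q\le j$, for $1\le j\le r$. The sum of $(1+d_Q)^{-1/2}$ over all lattice cubes within that distance is thus at most $Cr^{5/2}$, which is summable against the $r^{-3}$ tail of $V_{\rm dd}$. Using $L^{5/2}$ boundedness for the nearby cubes, we find
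\[
\|\Phi_{\rm dd}\|_{L^{5/2}(Q)}\le CY^{11/20},\qquad\int_Q|\Phi_{\rm dd}|\,n\le CY^{19/20}.
\]
Now Eq.~(\ref{kato}) with $w=e^{-|\mathbf r-\mathbf r_0|}$ and arbitrary $\mathbf r_0$ gives $Y\le CY^{19/20}$. So $Y\le C$, and the subsolution estimate gives $u\le C$.

Being uniformly locally in $L^{5/2}$, the potential $\Phi_{\rm dd}$ can be absorbed by the gradient term in Eq.~(\ref{kato}) at the cost of a constant. Take $w=e^{-|\mathbf r-\mathbf r_0|+3\min(d,j)}$. Since $V$ exceeds any constant at large $d$, we obtain $\int nw^2\le C$ uniformly in $\mathbf r_0$ and $j$. Letting $j\to\infty$, the subsolution estimate gives $u\le Ce^{-3d}$. Then $\Phi$ is uniformly locally in every $L^p$, and the $W^{2,p}$ estimate for Eq.~(\ref{EL}) bounds $\nabla\psi$ as claimed. Finally, $n$ is uniformly Lipschitz and $V_{\rm dd}$ has zero angular average, so $\Phi_{\rm dd}$ is bounded. This proves Eq.~(\ref{bounds}).

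Fix a cutoff $0\le\zeta(d)\le1$ with bounded gradient, equal to $1$ for $d\le R/4$ and to $0$ for $d\ge R/2$. By Eq.~(\ref{bounds}), multiplying $\psi$ or $u$ by $\zeta$ and restoring the norm changes $\mathcal E$ and $L$ by $O(e^{-cR})$.

\textit{Step 2: states with a single winding number.} Let $u\in\mathcal A$ be supported in $\mathcal D$, with $W[u]\le C$, and put $n=u^2$. Consider $\Psi=ue^{i(q\theta+\chi)}$ with $|q|\le C$ and $\int n|\nabla\chi|^2\le C/R$. Its angular momentum is $N\ell$ when $\int n\,\partial_\theta\chi=N(\ell-q)$. On $\mathcal D$ we have $|R^2/\rho^2-1|\le Cd/R$, and the energy bound gives $\int nd^2\le CN$. Expanding $|\nabla(q\theta+\chi)|^2$ and applying the Cauchy-Schwarz inequality to the error terms gives
\begin{multline}\label{fixed}
W[\Psi]=W[u]+\frac{R^2}N\int n|\nabla\chi|^2\\+\ell^2-(\ell-q)^2+O(1/R).
\end{multline}
By Eq.~(\ref{inertia}), the infimum of the second term at given $\ell$ is
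\[
(\ell-q)^2\frac{NR^2}{I}=(\ell-q)^2(1+s)\,[1+O(1/R)].
\]
Because $G$ is nondecreasing, every such state obeys
\begin{equation}\label{lower}
W[\Psi]\ge F(\ell)-C/R .
\end{equation}

Conversely, take $q$ nearest to $\ell$, a near-minimizer $u$ in Eq.~(\ref{G}), and a nearly optimal $\chi$. Since $G(1/4)\le s_0/4\le C$, the assumptions of this step hold, and
\begin{equation}\label{upper}
\varepsilon(\ell)\le F(\ell)+C/R .
\end{equation}
If the near-minimizer is $u_0$, we first cut it off with $\zeta$. This lowers $I$ by a relative amount at most $O(e^{-cR})$, because $I\ge\eta\int\rho^2n$ by Eq.~(\ref{H1}).

\textit{Step 3: a regular competitor.} For the lower bound on $\varepsilon(\ell)$ we penalize the angular momentum, as was done numerically in Ref.~\cite{Tengstrand}. Choose $b$ larger than both $\varepsilon(\ell)$ and the Lipschitz constant of $F$ on $[-\ell_{\max}-2,\ell_{\max}+2]$. By Eqs.~(\ref{H1}) and (\ref{upper}), $b$ can be taken independent of $R$ and $\ell$. Minimize
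\[
\mathcal E[\psi]+\frac b{R^2}\,|L-N\ell|
\]
at norm $N$. This is the maximum of the two functionals $\mathcal E\pm bR^{-2}(L-N\ell)$. Each is weakly lower semicontinuous and coercive, because $V-\mathbf A^2$ is confining and the nonlinearities are subcritical. A minimizer $\psi$ therefore exists. A convex combination of the two gradients vanishes there on the sphere of norm $N$, which is Eq.~(\ref{EL}).

If $\psi$ has angular momentum $N\ell'$, then
\begin{equation}\label{penalty}
W[\psi]+b|\ell'-\ell|\le\varepsilon(\ell)\le b .
\end{equation}
Thus $|\ell'-\ell|\le1$, and Step 1 applies. Let $u=|\psi|$, and let $\mathbf p={\rm Im}(\psi^*\nabla\psi)/n$ be the phase gradient. Since $\mathcal E[\psi]=\mathcal E[u]+\int n\mathbf p^2$ and $N\propto R$,
\begin{equation}\label{small}
\mathcal E[u]-E_0\le C/R,\qquad\int n\mathbf p^2\le C/R .
\end{equation}

\textit{Step 4: the gas fills the ring.} Fix $r_0$ such that the bracket in Eq.~(\ref{kato}) is at least $1$ outside the core $\mathcal C=\{d\le r_0\}$. We show that $u\ge c$ on $\mathcal C$ for large $R$.

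Otherwise there is a sequence $R\to\infty$ with core points at which $u\to0$. Center the coordinates at the nearest point of the circle. By Eq.~(\ref{bounds}), a subsequence of $u$ converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a function $u_\infty\ge0$ in the straight tube that has a zero.

For real $h\in C_c^\infty$, let $J(\tau)$ be the energy of $u+\tau h$ rescaled to norm $N$. The rescaling factor has derivatives $O(1/N)$, so $|J''|\le C$ for $|\tau|\le1$. Equation~(\ref{small}) gives $J(\tau)\ge J(0)-C/R$, and hence $|J'(0)|\le CR^{-1/2}$. Explicitly,
\[
J'(0)=2\int\big[\nabla u\cdot\nabla h+(V+\Phi-\mu_u)uh\big]
\]
with a bounded multiplier $\mu_u$. Passing to a weak-$*$ limit of $\Phi-\mu_u$, we see that $u_\infty$ solves a Schr\"odinger equation with locally bounded potential. Therefore $u_\infty\equiv0$.

Now take $h$ of norm $t$ with energy below $E_{\rm tube}(t)+\eta/2$ in the straight tube, and place it in this void. The cross terms between $u$ and $h$ tend to zero, because $u\to0$ locally and, by Eq.~(\ref{bounds}), atoms farther away than $r$ contribute $O(r^{-2})$ to the dipolar field. The function $u+h$ has norm $N+t+o(1)$, and correcting the norm costs $o(1)$. Thus
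\[
E_0(N+t)\le E_0(N)+E_{\rm tube}(t)+\eta/2+o(1),
\]
which contradicts Eq.~(\ref{H2}).

\textit{Step 5: removing the vortices.} On the core we can now write $\psi=ue^{i\varphi}$, where $\varphi$ increases by $2\pi q$ around the ring and $\int_{\mathcal C}|\nabla\varphi|^2\le C/R$. The winding alone costs at least $cq^2/R$, so $|q|\le C$.

We smooth the phase by local averaging, a device familiar from degree theory~\cite{Brezis}. Let $\Theta(\theta)$ be the mean of $\varphi$ over the part of the core with $|\theta'-\theta|\le1/R$. Then $\Theta-q\theta$ is periodic, and $\Theta'$ is the mean of $\partial_\theta\varphi$ over the same part. These parts have size of order one. The Cauchy-Schwarz and Poincar\'e inequalities on them, together with Eq.~(\ref{bounds}), give
\begin{equation}\label{Theta}
\sup_{\mathcal D}|\nabla\Theta|^2+\int_{\mathcal D}n|\nabla\Theta|^2+\int_{\mathcal C}|\varphi-\Theta|^2\le\frac CR .
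\end{equation}

Outside the core $\psi$ may contain any number of vortex lines. Wherever $u>0$ in $\mathcal D$, define an angle $\alpha\in(-\pi,\pi]$ by $\psi=ue^{i(\Theta+\alpha)}$. As a map to the circle it has gradient $\nabla\alpha=\mathbf p-\nabla\Theta$, so $\int_{\mathcal D}n|\nabla\alpha|^2\le C/R$.

We use Eq.~(\ref{kato}) once more, with $w=\zeta|\alpha|$. This weight is admissible because $u|\alpha|$ and $u\alpha^2$ are Lipschitz functions of $\psi e^{-i\Theta}$. By the choice of $r_0$,
\[
\int n\zeta^2\alpha^2\le\int n\big|\nabla(\zeta|\alpha|)\big|^2+C\int_{\mathcal C}\alpha^2\le\frac CR .
\]
The set $\mathcal B=\{|\alpha|>\pi/3\}$ therefore has $\int_{\mathcal B}n\zeta^2\le C/R$.

Define a Lipschitz function on the circle by
\[
S(\alpha)=\begin{cases}\alpha,&|\alpha|\le\pi/3,\\ {\rm sgn}(\alpha)\,(\pi-|\alpha|)/2,&|\alpha|>\pi/3,\end{cases}
\]
and let $\tilde\varphi=\Theta+S(\alpha)$. Then $\tilde\varphi-q\theta$ is bounded and single valued. Outside $\mathcal B$ we have $\nabla\tilde\varphi=\mathbf p$. On $\mathcal B$ we have $\nabla\tilde\varphi=(3\nabla\Theta-\mathbf p)/2$, so that
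\[
|\nabla\tilde\varphi|^2\le\mathbf p^2+3|\nabla\Theta|^2,\qquad\nabla\tilde\varphi-\mathbf p=-\tfrac32\nabla\alpha .
\]
Let $\Psi$ be $\zeta ue^{i\tilde\varphi}$, rescaled to norm $N$. By Eq.~(\ref{Theta}) and the bound on $\mathcal B$, its energy is at most $\mathcal E[\psi]+C/R^2$. Its angular momentum $N\ell''$ differs from that of $\psi$ by at most
\[
CR\Big(\int_{\mathcal B}n\zeta^2\Big)^{1/2}\Big(\int_{\mathcal D}n|\nabla\alpha|^2\Big)^{1/2}+O(e^{-cR})\le C .
\]
Hence $W[\Psi]\le W[\psi]+C/R$ and $|\ell''-\ell'|\le C/R$. The state $\Psi$ is of the type treated in Step 2, so Eqs.~(\ref{lower}) and (\ref{penalty}) give
\[
\varepsilon(\ell)\ge F(\ell'')+b|\ell'-\ell|-C/R\ge F(\ell)-C/R .
\]
Together with Eq.~(\ref{upper}), this proves Theorem 1. $\square$

To see what happens when the ring is not large, we now take it to be one-dimensional. Let $\langle\cdot\rangle$ denote the average over $\theta$, and normalize $\langle n\rangle=1$. In the same units as before,
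\[
W[\psi]=\langle|\psi'|^2\rangle+U[n]-{\rm const},\qquad\min W=0 .
\]
Write $K[n]=\langle(\partial_\theta\sqrt n)^2\rangle$. We assume only that the interaction energy $U$ is continuous under uniform convergence, differentiable at positive densities, and bounded below by $-K/2$ minus a constant. This covers contact interactions of either sign, pair potentials with bounded Fourier coefficients, and repulsive terms such as $n^{5/2}$ or $n^3$.

The superfluid fraction is now Leggett's expression $f[n]=\langle1/n\rangle^{-1}$. It vanishes if $n$ has a zero, since $\sqrt n\in H^1$ then makes $1/n$ non-integrable. We define $G$, $F$ and $v$ by Eqs.~(\ref{G}), (\ref{F}) and (\ref{slope}), with the infimum over all normalized nonnegative $u\in H^1$, and put
\begin{equation}
v_*=\sup_{0<x<1/2}v(x).
\end{equation}

\textbf{Theorem 2.} \textit{On the one-dimensional ring, $\varepsilon(\ell)=F(\ell)$ for all $\ell$. If $0<f_s<1$, then for every $q\ge1$:}

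\textit{(a) $\Delta_q>0$ if and only if $v_*>q$.}

\textit{(b) $v_*<1/[2(1-f_s)]$. A well requires $f_s>1-1/2q$, and its depth is strictly less than the two-fluid value in Eq.~(\ref{barrier}).}

\textit{(c) A local minimum in $[q-\frac12,q+\frac12]$ lies at $\ell=qf[n]<qf_s$, where $n$ is the density of the yrast state.}

\textit{Proof.} Let $\psi=\sqrt n\,e^{i\varphi}$ have no zero, winding number $q$ and $\langle n\varphi'\rangle=\ell$. The function $\beta=\varphi'-\ell$ obeys $\langle n\beta\rangle=0$ and $\langle\beta\rangle=q-\ell$. Therefore
\[
(q-\ell)^2=\big\langle n\beta\,(n^{-1}-1)\big\rangle^2\le\langle n\beta^2\rangle\,(f^{-1}-1),
\]
with equality for $\beta\propto n^{-1}-1$. The lowest energy at this density is thus
\begin{equation}\label{parabola}
W[\sqrt n]+\ell^2+(\ell-q)^2s[n],
\end{equation}
which is the fixed-density formula of Ref.~\cite{Preti}. If $n$ has a zero, then $\langle|\psi'|^2\rangle\ge K+\ell^2$. Equality holds for $\psi=\sqrt n\,e^{i\ell\theta}$ with $\theta$ measured from the zero, so Eq.~(\ref{parabola}) remains valid with $s=0$. Minimizing over $q$ and $n$ gives $\varepsilon=F$.

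The infimum defining $G$ is attained. Indeed, bounded $K$ gives a uniformly convergent subsequence, $K$ is lower semicontinuous, and $f$ is continuous (by Fatou's lemma when the limit has a zero). If $n$ is a minimizer at $y>0$, the line $y'\mapsto W[\sqrt n]+y's[n]$ touches $G$ from above at $y$. So $G'(y)=s[n]$ wherever the derivative exists, and
\begin{equation}\label{vf}
v(x)=\frac{x}{1-f(x)},
\end{equation}
where $f(x)$ is the superfluid fraction of the yrast state at distance $x$ from an integer. By concavity, $f(x)$ is nonincreasing.

Comparison with the ground state gives $W[\sqrt n]+ys[n]\le ys_0$, and hence $s[n]\le s_0$. If equality held, $n$ would be positive and nonuniform and would minimize both $W$ and $W+ys$. It would then be a stationary point of $f$ at fixed norm. This is impossible, since $\delta f/\delta n=f^2/n^2$ is not constant. Thus $f(x)<f_s$ for every $x>0$.

Statement (a) follows from Eq.~(\ref{slope}), because $\varepsilon$ is locally Lipschitz. The bound on $v_*$ follows from Eq.~(\ref{vf}) and the monotonicity of $f(x)$. The strict bound on the depth follows by integrating $2(v-q)_+$ as before. For (c), Eq.~(\ref{slope}) excludes minima at integers $q\ge1$ and at positive half-integers. At any other local minimum, the parabola (\ref{parabola}) of the yrast density touches $\varepsilon$ from above. It must be stationary there, which gives $\ell=qf[n]$. $\square$

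The quantity $v$ has a simple meaning. In units of $\hbar/mR^2$, the crystal rotates with angular velocity $\varepsilon'/2=q\pm v$, so $v$ is its velocity relative to the superflow. The yrast line supports winding $q$ precisely when it reaches relative velocities above $q$. The two-fluid model replaces $f(x)$ by $f_s$ and so always overestimates $v_*$.

The size of this effect can be found exactly in a limiting case. Consider a contact repulsion together with an attractive pair potential proportional to $-\cos M(\theta-\theta')$:
\begin{equation}\label{model}
U=\Lambda\big(\langle n^2\rangle-1-a^2/2\big)-\kappa a^2,\qquad a=2|\langle ne^{-iM\theta}\rangle| ,
\end{equation}
with an integer $M\ge1$ and $\kappa>M^2/8$.

\textbf{Theorem 3.} \textit{In the limit $\Lambda\to\infty$, the ground state has $M$ droplets and $f_s=M^2/8\kappa$. Along the yrast line}
\begin{equation}\label{fv}
f=f_s\big(1-4v^2/M^2\big).
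\end{equation}
\textit{A well of winding number $q$ exists if and only if}
\begin{equation}\label{criterion}
f_s\Big(1-\frac{4q^2}{M^2}\Big)>1-\frac1{2q},
\end{equation}
\textit{and its minimum lies at $\ell=qf_s(1-4q^2/M^2)$. Except in the case of equality, the same criterion decides existence for all sufficiently large finite $\Lambda$.}

\textit{Proof.} By Parseval's identity, the bracket in Eq.~(\ref{model}) is nonnegative. It vanishes only for $n=1+a\cos M\theta$ with $0\le a\le1$, up to a rotation. This profile is a common ansatz~\cite{Chomaz}, and here it becomes exact. Minimizers of $K+U+ys$ with $0\le y\le1/4$ have $K$ bounded and the bracket $O(1/\Lambda)$, by comparison with a fixed profile of this form. Along subsequences they therefore converge uniformly to minimizers within this family, also when $y$ varies with $\Lambda$.

For these profiles $f=\sqrt{1-a^2}$ and $K=M^2(1-f)/4$. Completing the square in $K-\kappa(1-f^2)$ gives $W=\kappa(f-f_s)^2$, so that
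\[
G(y)=\min_{0\le f<1}\Big[\kappa(f-f_s)^2+\frac{yf}{1-f}\Big].
\]
The bracket is strictly convex in $f$. For $y=x^2<1/4\le2\kappa f_s$ its minimizer is positive and satisfies $2\kappa(f_s-f)=x^2/(1-f)^2=v^2$. This is Eq.~(\ref{fv}). Consequently
\[
x=v\big(1-f_s+4f_sv^2/M^2\big)
\]
increases with $v$, and $v_*$ is the positive root of
\begin{equation}\label{cubic}
2v_*\big(1-f_s+4f_sv_*^2/M^2\big)=1 .
\end{equation}
The condition $v_*>q$ is Eq.~(\ref{criterion}), and the minimum is at $v=q$. Since the limiting value of $f$ is unique for each $x$, the functions $f(x)$ converge uniformly as $\Lambda\to\infty$. Hence $v_*$ converges as well, and Theorem 2(a) gives the last claim. $\square$

For unit winding the threshold is $f_s>9/10$ for three droplets, $2/3$ for four and $8/15$ for eight. With one or two droplets there is no well, however close $f_s$ is to unity. Equation~(\ref{criterion}) also implies $q<M^{2/3}/2$, whereas the two-fluid model permits arbitrarily high winding as $f_s\to1$. As $M\to\infty$ the two-fluid values are recovered, so the bounds of Theorem 2 cannot be improved using $f_s$ alone, even for pair interactions.

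Nor is there any general constraint on the shape of $G$ beyond those found above. Take any concave nondecreasing function $G$ on $[0,1/4]$ with $G(0)=0$ and finite slope. Replace $-\kappa a^2$ in Eq.~(\ref{model}) by a continuous function of $a$, which in general is a many-body interaction, chosen so that on the sinusoidal profiles
\[
W=\max_{0\le y\le1/4}\,[G(y)-ys].
\]
By Legendre duality and the convergence argument above, the prescribed $G$ is obtained as $\Lambda\to\infty$. If $G'$ is a suitable staircase, $v(x)$ crosses $q$ any given number of times. A ring can therefore have arbitrarily many wells with the same winding number.

The exact yrast line also fixes the hysteresis loop in the picture of Ref.~\cite{Tengstrand}, where dissipation drives the system downhill along the rotating-frame energy $\varepsilon(\ell)-2\Omega\ell$. Here $\Omega$ is in units of $\hbar/mR^2$. By Eq.~(\ref{slope}), the slope of this energy is $2[v(\ell)-\Omega]$ for $0<\ell<1/2$ and $2[1-v(1-\ell)-\Omega]$ for $1/2<\ell<1$. The last barrier against entry of the first vortex thus disappears at $\Omega_\uparrow$, and the last barrier against its exit at $\Omega_\downarrow$, where
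\begin{equation}
\begin{aligned}
\Omega_\uparrow&=v_*<\frac1{2(1-f_s)},\\
\Omega_\downarrow&=1-v_*>\frac{1-2f_s}{2(1-f_s)} .
\end{aligned}
\end{equation}
The right-hand sides are the two-fluid thresholds of Ref.~\cite{Tengstrand}. The loop remains centered at $\hbar/2mR^2$ but is always narrower. The difference can be large: as $f_s\to1$ the two-fluid loop widens without bound, while Eq.~(\ref{cubic}) gives $v_*\to M^{2/3}/2$.

In conclusion, the yrast line of a ring supersolid is governed by one concave function, exactly on a one-dimensional ring and up to $O(1/R)$ in the three-dimensional dipolar torus. The two-fluid model is its tangent approximation and gives the most favorable case for a persistent current. In three dimensions we have assumed Eqs.~(\ref{H1}) and (\ref{H2}), and the attainment of the two-fluid values rests on the further uniqueness assumption. We have not checked these conditions for particular dysprosium or erbium parameters. All statements concern the yrast line of the mean-field functional, and they do not exclude metastable currents above it, such as those known in Josephson arrays~\cite{Paraoanu}. On a one-dimensional ring the flow always lowers the superfluid fraction, so a comparison of the density profiles with and without a current would test the predicted departure from the two-fluid model.

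\end{document}
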